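\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem*{MainTheorem}{Theorem}

\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Example}[Lemma]{Example}

\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\DeclareMathOperator{\SL}{SL}

\title{Triangles in friezes, one prime at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cuntz, Holm and J{\o}rgensen determined which triples of positive integers
label a triangle in a Conway-Coxeter frieze. In this note we give a short,
self-contained proof of their theorem. The labels are read as determinants of
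primitive vectors in $\ZZ^2$. Necessity then follows from one linear relation.
For sufficiency we start from a pairwise coprime triple and multiply it by one
prime at a time; the primitive vectors in a large disc provide the surrounding
frieze. The same steps also prove the criterion of Cuntz and Holm for
arbitrary subpolygons.
\end{abstract}

\maketitle

\section{Introduction}

Frieze patterns go back to Coxeter \cite{Cox71}. Those with positive integral
entries correspond to triangulated polygons, by a theorem of Conway and
Coxeter \cite{CC73}, and their entries can be regarded as labels on the edges
and diagonals of the polygon. We refer to \cite{MG15} for a survey.

Any three vertices of the polygon span a triangle carrying three labels.
In their study of friezes with coefficients, Cuntz, Holm and J{\o}rgensen
\cite[Theorem 5.12]{CHJ} found exactly which labels are possible. We write
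$\NN$ for the positive integers and $\nu_p$ for the $p$-valuation.

\begin{MainTheorem}[Thm.\ \ref{thm:main}]
A triple $(a,b,c)\in\NN^3$ labels a triangle in some Conway-Coxeter frieze if
and only if
\begin{enumerate}
\item[(G)] $\gcd(a,b)=\gcd(b,c)=\gcd(a,c)$, and
\item[(V)] the numbers $\nu_2(a),\nu_2(b),\nu_2(c)$ are either all zero or not
all equal.
\end{enumerate}
\end{MainTheorem}

The proof in \cite{CHJ} uses triangulations to parametrize the triangles by
six non-negative integers. It finds integral parameters with the Chinese
Remainder Theorem, makes them non-negative by a descent, and derives (V) from
tables of parities. Cuntz and Holm \cite{CH21} gave a second proof, valid for
all subpolygons. It adjoins one vertex at a time, and solves a system of
congruences for each new vertex.

The work closest to this note is that of Cuntz \cite{Cun23} and \"Ozt\"urk
\cite{Ozt25}; both look for primitive vectors with prescribed determinants.
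Cuntz recovers the subpolygon criterion from a theorem on Grassmannians over
principal ideal domains, using representations of arithmetic matroids. The
idea of choosing, modulo a prime, a direction missed by all the given vectors
occurs there, and it is also the idea behind Lemma \ref{lem:scale} below.
\"Ozt\"urk \cite[Proposition 2.3]{Ozt25} obtains conditions (G) and (V) for the
intersection numbers of three curves on a torus, by a case analysis and the
Chinese Remainder Theorem.

In each of these proofs, choices made at the various primes are assembled into
one simultaneous solution. We avoid this step by inducting on the common
divisor in (G) and multiplying the whole triangle by a single prime. What is
left to check is that three vectors cannot occupy all $p+1$ lines of $\FF_p^2$
unless $p=2$. No triangulations, systems of congruences or descent are needed,
and no result of the papers above is used.

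In Section \ref{sec:vectors} we pass between friezes and primitive vectors.
This passage is classical, but we include full proofs. Section
\ref{sec:triangles} contains the proof of the theorem. In Section
\ref{sec:subpolygons}, which is not needed for that proof, we show that the
argument covers larger subpolygons as well.

\section{Friezes and primitive vectors}
\label{sec:vectors}

In this section we show that the labels in a frieze are determinants of
primitive vectors, and conversely. We begin by fixing the terminology.

\begin{Definition}\label{def:frieze}
Let $m\ge 3$. A \emph{Conway-Coxeter frieze} on an $m$-gon is given by an array
of integers $c_{i,j}$, for $i\in\ZZ$ and $i\le j\le i+m$, such that
$c_{i,i}=c_{i,i+m}=0$ and $c_{i,i+1}=c_{i,i+m-1}=1$, and such that for
$i<j<i+m$ we have $c_{i,j}>0$ and
\begin{equation}\label{eq:rule}
c_{i,j}c_{i+1,j+1}-c_{i,j+1}c_{i+1,j}=1.
\end{equation}
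For $1\le i<j\le m$, the edge or diagonal joining the vertices $i$ and $j$
carries the \emph{label} $c_{i,j}$. The triangle with vertices $i<j<k$ is
labelled by the triple $(c_{i,j},c_{j,k},c_{i,k})$.
\end{Definition}

A vector in $\ZZ^2$ is \emph{primitive} if its coordinates are coprime, that
is, if it is non-zero modulo every prime. We abbreviate $[u,v]:=\det(u,v)$.
By Cramer's rule, any three vectors in the plane satisfy
\begin{equation}\label{eq:cramer}
[v,w]\,u-[u,w]\,v+[u,v]\,w=0.
\end{equation}
Take $(u,v,w)=(v_i,v_{i+1},v_j)$ for a sequence of vectors $(v_i)$ and apply
$[\,\cdot\,,v_{j+1}]$. This gives
\begin{equation}\label{eq:pluecker}
[v_i,v_j][v_{i+1},v_{j+1}]-[v_i,v_{j+1}][v_{i+1},v_j]
=[v_i,v_{i+1}][v_j,v_{j+1}].
\end{equation}
So the numbers $[v_i,v_j]$ obey the rule (\ref{eq:rule}) whenever consecutive
vectors have determinant $1$.

The first lemma is Coxeter's formula \cite[(5.6)]{Cox71}.

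\begin{Lemma}\label{lem:det}
For every Conway-Coxeter frieze $(c_{i,j})$ on an $m$-gon there are primitive
vectors $v_1,\ldots,v_m$ with $c_{i,j}=[v_i,v_j]$ for $1\le i\le j\le m$.
\end{Lemma}

\begin{proof}
Set $v_j:=(c_{0,j},c_{1,j})$. By (\ref{eq:rule}) we have $[v_j,v_{j+1}]=1$ for
$1\le j<m$. Hence the $v_j$ are primitive, and the numbers $[v_i,v_j]$ obey
(\ref{eq:rule}). They agree with $c_{i,j}$ for $i=j$, and for $i=1$ because
$v_1=(1,0)$. For $1\le i<j<m$ we have $c_{i,j}\ne 0$, so (\ref{eq:rule})
determines the entry at $(i+1,j+1)$ from the other three. The claim follows by
induction on $i+j$.
\end{proof}

The converse is a variant of Coxeter's observation that a Farey series defines
a frieze; see \cite{Cox71} and \cite[Section 2]{MOT15}. The lattice point
argument is the standard one for Farey neighbours, cf.\
\cite[Chapter III]{HW}.

\begin{Lemma}\label{lem:disc}
Let $u_1,\ldots,u_n$, $n\ge 3$, be primitive vectors with $[u_s,u_t]>0$ for all
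$s<t$. Then some Conway-Coxeter frieze $(c_{i,j})$ has vertices
$i_1<\cdots<i_n$ with $c_{i_s,i_t}=[u_s,u_t]$ for all $s<t$.
\end{Lemma}

\begin{proof}
Let $B$ be a closed disc centred at the origin and containing all $u_s$. List
the primitive vectors in $B$ counterclockwise, as a periodic sequence
$(v_i)_{i\in\ZZ}$ with $v_1=u_1$. Since $B=-B$, their number is even, say $2m$,
and we have $v_{i+m}=-v_i$ and $[v_i,v_j]>0$ for $i<j<i+m$. The hypothesis
gives $u_s=v_{i_s}$ with $1=i_1<\cdots<i_n\le m$; in particular $m\ge 3$.

We claim that $[v_i,v_{i+1}]=1$. Otherwise $v_i,v_{i+1}$ is not a basis of
$\ZZ^2$, so there is a non-zero $z=\lambda v_i+\mu v_{i+1}\in\ZZ^2$ with
$0\le\lambda,\mu<1$. As $v_i$ and $v_{i+1}$ are primitive, $\lambda,\mu>0$.
Replacing $z$ by $v_i+v_{i+1}-z$ if necessary, we get $\lambda+\mu\le 1$, hence
$z\in B$. Then the primitive vector in the direction of $z$ lies in $B$ and
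strictly between $v_i$ and $v_{i+1}$, a contradiction.

Now set $c_{i,j}:=[v_i,v_j]$. Then $c_{i,i}=c_{i,i+m}=0$, $c_{i,i+1}=1$ and
$c_{i,i+m-1}=[v_{i-1},v_i]=1$, and (\ref{eq:rule}) holds by
(\ref{eq:pluecker}). This is the required frieze.
\end{proof}

\section{Labels of triangles}
\label{sec:triangles}

In this section we prove the main theorem. We say that primitive vectors
$u,v,w$ \emph{realize} the triple $([u,v],[v,w],[u,w])$. By Lemmas
\ref{lem:det} and \ref{lem:disc}, a triple in $\NN^3$ labels a triangle in some
Conway-Coxeter frieze if and only if it is realized by primitive vectors.

Modulo a prime $p$, each primitive vector lies on exactly one of the $p+1$
lines through the origin of $\FF_p^2$. Two of them lie on the same line if and
only if $p$ divides their determinant.

We first show that the two conditions are necessary.

\begin{Proposition}\label{prop:nec}
If $(a,b,c)\in\NN^3$ is realized by primitive vectors $u,v,w$, then
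\textup{(G)} and \textup{(V)} hold.
\end{Proposition}

\begin{proof}
Equation (\ref{eq:cramer}) reads
\[ bu-cv+aw=0. \]
So $\gcd(a,b)$ divides $cv$, and hence $c$, because $v$ is primitive. The same
holds for the other two pairs, which proves (G).

Suppose that $\nu_2(a)=\nu_2(b)=\nu_2(c)=\ell>0$. Dividing the equation by
$2^\ell$ gives $u+v+w\equiv 0 \pmod 2$. But $a,b,c$ are even, so $u,v,w$ lie on
one line of $\FF_2^2$, and this line has only one non-zero point. Thus
$u+v+w\equiv 3u\not\equiv 0\pmod 2$, a contradiction.
\end{proof}

For sufficiency we need a way to multiply all determinants by a prime without
losing primitivity.

\begin{Lemma}\label{lem:scale}
Let $p$ be a prime, and let $u_1,\ldots,u_n$ be primitive vectors which miss
some line of $\FF_p^2$. Then there is an integer matrix $A$ of determinant $p$
such that $Au_1,\ldots,Au_n$ are primitive.
\end{Lemma}

\begin{proof}
The maps
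\[ (x,y)\mapsto(px,\,y)\qquad\text{and}\qquad
(x,y)\mapsto(x+ky,\,py),\quad 0\le k<p, \]
have determinant $p$, and their kernels modulo $p$ are the $p+1$ lines of
$\FF_p^2$. Let $A$ be one whose kernel is missed. Then each $Au_s$ is non-zero
modulo $p$. It is also non-zero modulo every other prime $q$, since $A$ is
invertible modulo $q$.
\end{proof}

\begin{Proposition}\label{prop:suff}
If $(a,b,c)\in\NN^3$ satisfies \textup{(G)} and \textup{(V)}, then it is
realized by primitive vectors.
\end{Proposition}

\begin{proof}
Let $d$ be the common value in (G) and write $(a,b,c)=d\,(a',b',c')$. Then
$a',b',c'$ are pairwise coprime. Choose $x,y\in\ZZ$ with $xc'-ya'=b'$. A common
divisor of $x$ and $a'$, or of $y$ and $c'$, also divides $b'$. So the vectors
\[ (1,0),\qquad (x,a'),\qquad (y,c') \]
are primitive, and they realize $(a',b',c')$.

Now apply Lemma \ref{lem:scale} successively for the prime factors $p$ of $d$,
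counted with multiplicity. Each step multiplies the three determinants by $p$,
so we end with $(a,b,c)$. It remains to see that a line is missed at each step.
For $p\ge 3$ there are at least four lines and only three vectors. For $p=2$
the number $d$ is even, so by (V) one of $a',b',c'$ is even, and the
corresponding determinant stays even throughout. Hence two of the vectors share
a line, and one of the three lines is missed.
\end{proof}

We have now proved the main result.

\begin{Theorem}\label{thm:main}
A triple $(a,b,c)\in\NN^3$ labels a triangle in some Conway-Coxeter frieze if
and only if it satisfies \textup{(G)} and \textup{(V)}.
\end{Theorem}

\begin{proof}
Necessity follows from Lemma \ref{lem:det} and Proposition \ref{prop:nec},
sufficiency from Proposition \ref{prop:suff} and Lemma \ref{lem:disc}.
\end{proof}

\begin{Example}
The vectors $(1,0),(1,1),(0,1)$ realize $(1,1,1)$. Modulo $3$ they miss the
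line $x+y=0$, and the map $(x,y)\mapsto(x+y,3y)$ sends them to
$(1,0),(2,3),(1,3)$, which realize $(3,3,3)$. Modulo $2$ they occupy all three
lines, and indeed $(2,2,2)$ violates (V).
\end{Example}

\section{Larger subpolygons}
\label{sec:subpolygons}

The three lemmas above allow any number of vectors. In this section we use them
to reprove the main theorem of \cite{CH21}. A \emph{frieze with coefficients}
over $\NN$ on an $n$-gon, $n\ge 3$, is a family of labels $e_{i,j}\in\NN$,
$1\le i<j\le n$, which satisfies the Ptolemy relations
$e_{i,k}e_{j,l}=e_{i,j}e_{k,l}+e_{i,l}e_{j,k}$ for $i<j<k<l$.

\begin{Theorem}[Cuntz and Holm]
A frieze with coefficients $(e_{i,j})$ over $\NN$ is a subpolygon of some
Conway-Coxeter frieze if and only if
\begin{enumerate}
\item each of its triangles satisfies \textup{(G)}, and
\item for no prime $p$ are there $p+1$ vertices such that all labels joining
them have the same positive $p$-valuation.
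\end{enumerate}
\end{Theorem}

\begin{proof}
By Lemmas \ref{lem:det} and \ref{lem:disc}, we have to decide when there are
primitive vectors $u_1,\ldots,u_n$ with $[u_i,u_j]=e_{i,j}$ for $i<j$.

Suppose that they exist. Then (1) holds by Proposition \ref{prop:nec}. If (2)
fails, there are $p+1$ of them whose pairwise determinants all have
$p$-valuation $\ell>0$. After applying an element of $\SL_2(\ZZ)$, one of these
is $(1,0)$ and the others are $(x_s,p^\ell y_s)$, $1\le s\le p$. Here $p$
divides none of the numbers $x_s$, $y_s$ and $x_sy_t-x_ty_s$ for $s\ne t$. So
the quotients $x_s/y_s$ are $p$ distinct non-zero elements of $\FF_p$, which is
impossible.

Conversely, assume (1) and (2). In $\QQ^2$ set $u_1:=(1,0)$,
$u_2:=(0,e_{1,2})$ and $u_j:=(-e_{2,j}/e_{1,2},\,e_{1,j})$ for $j>2$. The
Ptolemy relations give $[u_i,u_j]=e_{i,j}$ for $i<j$. Rewrite these vectors in
a positively oriented basis of the lattice which they generate. Their
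determinants become the integers $e_{i,j}/d$, where $d$ is the covolume of the
lattice. As the vectors now generate $\ZZ^2$, no prime divides all these
integers, so $d$ is the greatest common divisor of the labels. A prime dividing
some $u_i$ would divide all determinants involving $u_i$, hence all
determinants by (1). So the vectors are primitive.

Finally, apply Lemma \ref{lem:scale} successively for the prime factors of $d$.
Just before a step with the prime $p$, the determinants are $e_{i,j}/f$ for a
divisor $f$ of $d$ with $p\mid f$. If no line were missed, then $p+1$ of the
vectors would have pairwise determinants prime to $p$. The corresponding labels
would all have $p$-valuation $\nu_p(f)>0$, contrary to (2).
\end{proof}

\end{document}
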